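# Many second-order topological corner states from nearest-neighbor tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many protected zero-energy states a corner can hold when tunneling is restricted to nearest neighbors. We propose a lattice of ring traps in which atoms carrying orbital angular momentum (OAM) have any prescribed even number of such states per corner. Its gap is optimal up to a constant factor. This follows from a general inequality between the number of corner states and the edge gap, for which we find the best constant. We also prove that, if no lower limit is imposed on the gap, the number of protected states is not bounded by any polynomial in the number $n$ of orbitals per cell: it can reach $n^{c\log n}$ with a constant $c>0$.

## I. Introduction

Higher-order topological insulators have gapped edges and robust states at their corners [1]. Pelegrí *et al.* [2] showed that such a phase arises for ultracold atoms in the OAM $l=1$ states of a lattice of rings. Each of their two decoupled orbitals contributes one state per corner, which they detected through the Zak phases of the edge bands. With chiral symmetry the corner invariant is in fact an integer, the index of a quarter-plane Toeplitz operator [3,4]. Benalcazar and Cerjan obtained large values of it from long-range hopping [5], an approach since realized in acoustics [6] and extended to three-dimensional lattices with $M^3$ states per corner at hopping range $M$ [7]. Long-range hopping is hard to obtain with atoms. Recent nearest-neighbor and fractal-like designs instead produce corner states at several different energies [8,9], while stacking copies of a lattice gives a degeneracy proportional to the number of orbitals. Bounds relating the gap to a topological invariant are known for Chern insulators [10]. To our knowledge, neither a sharp bound for corner states nor a faster than linear growth with the number of orbitals has been established.

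In this paper we obtain both, using only nearest-neighbor tunneling. First, we arrange the rings of Ref. [2] so that each corner holds $2M$ protected states, for any $M$. Second, we prove that the corner index $N$ obeys $|N|\le\pi bv/2\Delta$, where $\Delta$ is the gap, $v$ the maximal velocity along an edge and $b$ the number of channels that the edge cuts per cell. The constant $\pi/2$ is optimal. Third, we construct lattices in which $N$ is the winding number of an explicit edge function and grows faster than every power of the number of orbitals.

Section II defines the models and derives the gap of the ring lattice. Section III contains the count of its corner states, the optimal bound and the superpolynomial construction. Section IV gives our conclusions.

## II. Physical system

We consider non-interacting atoms on a square lattice of cells $(x,y)$. Each cell contains at most $n$ black and $n$ white states. Tunneling connects states of opposite color that lie in the same cell or in two cells with a common side. The Hamiltonian has the chiral form

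$$
H=\begin{pmatrix}0&h^\dagger\\ h&0\end{pmatrix},\tag{1}
$$

where the bounded operator $h$ maps black amplitudes to white ones. Periodicity is not required.

A subscript denotes restriction to the half planes $X=\{x\ge1\}$ and $Y=\{y\ge1\}$ or to the quadrant $Q=X\cap Y$. The gap $\Delta$ is the distance from zero to the spectra of $H$, $H_X$ and $H_Y$. For $\Delta>0$ the corner index is [3,4]

$$
N=\dim\ker h_Q-\dim\ker h_Q^\dagger .\tag{2}
$$

Our atomic realization consists of identical rings on some of the points $(i,j)$ of a square grid. A ring is black if $i+j$ is even, and the cells are the blocks $\{2x-1,2x\}\times\{2y-1,2y\}$. We use the tight-binding description of Ref. [2], in which $J_2$ and $J_3$ are the tunneling amplitudes that preserve and reverse the circulation. The symmetric combination of the two $l=1$ states tunnels with amplitude $t_1=J_2+J_3$ horizontally and $t_2=J_2-J_3$ vertically. The antisymmetric combination is decoupled from it and has the two amplitudes exchanged. We assume $|t_1|>|t_2|>0$ and write $\rho=(t_2/t_1)^2$. On-site shifts are taken to be compensated, a point we return to at the end of Sec. III.

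We place rings on the $M$ concentric squares

$$
\max\left(|i-\tfrac12|,|j-\tfrac12|\right)=m-\tfrac12,\qquad m=1,3,\dots,2M-1,\tag{3}
$$

and repeat this nest with period $4M$ in both directions. Different squares are not adjacent, so the square $m$ is an isolated loop of $8m-4$ rings. The boundaries of $X$ and $Y$ pass through the centers of nests and cut their loops in half. For $M=1$ this is the model of Ref. [2] without intra-cell couplings.

To bound the gap, fix one orbital and label the bonds of a chain $\tau_1,\tau_2,\dots$. For an open chain with an even number of rings, $h$ is bidiagonal. Up to a sign, each nonzero entry of $h^{-1}$ is a ratio

$$
\frac{\tau_{2p}\tau_{2p+2}\cdots\tau_{2q-2}}{\tau_{2p-1}\tau_{2p+1}\cdots\tau_{2q-1}}\tag{4}
$$

taken along a segment that begins and ends with an odd bond. A half loop has straight pieces of $m-1$, $2m-1$ and $m-1$ bonds. Since $m-1$ is even, the long piece begins and ends with an odd bond, and the ratio reduces to $1/t_1$ or $1/t_2$.

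For a closed loop, we label the bonds so that the sides with amplitude $t_1$ begin and end with odd bonds. Then $h=h_0(1+C)$, where $h_0$ contains the odd bonds and $C$ is a weighted cyclic shift with $C^{4m-2}=\rho$. Hence

$$
h^{-1}=\frac{1}{1-\rho}\sum_{k=0}^{4m-3}(-C)^k h_0^{-1}.
$$

Up to a sign, each entry is $(1-\rho)^{-1}$ times a ratio (4), which now equals $1/t_2$, $1/t_1$, $t_2/t_1^2$ or $t_2^2/t_1^3$.

In all cases $h^{-1}$ has fewer than $8M$ rows and entries of modulus at most $[(1-\rho)|t_2|]^{-1}$. The norm of a square matrix is at most its size times its largest entry, so

$$
\Delta\ge\frac{(1-\rho)|t_2|}{8M}.\tag{5}
$$

## III. Topological properties

In the quadrant, the nest at the origin leaves $M$ hooks, which run from $(1,m)$ through $(m,m)$ to $(m,1)$. Each hook has $m$ black and $m-1$ white rings, and each white ring lies between two equal bonds. For each orbital the hook therefore has exactly one zero mode, with alternating amplitudes $\pm m^{-1/2}$ on its black rings. All other pieces of the quadrant are gapped loops or half loops. Thus

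$$
N=2M.\tag{6}
$$

By reflection, every corner of a rectangular sample cut through nest centers has $2M$ zero modes. We first show that the $1/M$ decrease of the gap in Eq. (5) is unavoidable. We then ask how large $N$ can be when the gap is unconstrained.

### A. Corner states and optimal gap

Let $v=\|[h,x]\|$, which is the maximal velocity along $x$ in units with $\hbar=1$. Let $b$ be the largest rank of a block of $h$ or $h^\dagger$ leading from a cell $(x,1)$ to the cell $(x,0)$. We show that every lattice (1) with $\Delta>0$ and $N\neq0$ satisfies

$$
\Delta\le 2v\sin\frac{\pi}{4\lceil |N|/b\rceil},\qquad\text{and hence}\qquad |N|\le\frac{\pi}{2}\,\frac{bv}{\Delta}.\tag{7}
$$

The argument adapts the localization method for Schrödinger operators [11]. Fix an integer $\ell\ge1$. Let $\theta(x)$ equal $\pi x/2\ell$ for $0\le x\le\ell$ and be constant on either side of this interval. Put $f=\sin\theta$ and $g=\cos\theta$. If $\Pi$ projects on the columns $0\le x\le\ell$, comparing matrix elements gives

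$$
[h,e^{\pm i\theta}]=\pm2i\sin\frac{\pi}{4\ell}\;e^{\pm i\theta/2}\,\Pi\,[h,x]\,\Pi\,e^{\pm i\theta/2}.
$$

By the parallelogram identity,

$$
\|[h,f]\psi\|^2+\|[h,g]\psi\|^2\le\Big(2v\sin\frac{\pi}{4\ell}\Big)^2\|\psi\|^2.\tag{8}
$$

Now take $\psi$ supported in $Q$ and such that $h\psi$ vanishes in the cells $(1,0),\dots,(\ell-1,0)$. These are at most $b(\ell-1)$ linear conditions. Outside $Q$, the vector $h\psi$ is supported on the column $x=0$, where $f=0$, and on the cells $(x,0)$ with $x\ge\ell$, where $g=0$. Therefore

$$
h_Yf\psi=fh_Q\psi+1_Y[h,f]\psi,\qquad h_Xg\psi=gh_Q\psi+1_X[h,g]\psi .
$$

Both half planes have a gap of at least $\Delta$, and $f^2+g^2=1$. The triangle inequality for this pair of vectors, together with Eq. (8), gives

$$
\|h_Q\psi\|\ge\Big(\Delta-2v\sin\frac{\pi}{4\ell}\Big)\|\psi\| .\tag{9}
$$

The same holds for $h_Q^\dagger$. One of these two operators has at least $|N|$ independent zero modes. For $\ell=\lceil |N|/b\rceil$ we have $b(\ell-1)<|N|$, so some nonzero combination of them satisfies the conditions above. Equation (9) then proves Eq. (7).

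For rings, each orbital has $b\le1$, and $v\le|t_2|$ along its weak direction. We apply Eq. (7) to each orbital, exchanging $x$ and $y$ for the symmetric one. Any pattern of rings on the grid, with arbitrary vacancies and weakened bonds, then obeys $|N|\Delta\le\pi|t_2|$. The nests achieve $N\Delta\ge(1-\rho)|t_2|/4$. They are therefore optimal within a factor $4\pi/(1-\rho)$, for every $M$.

To see that Eq. (7) is sharp, consider a closed chain of states along the boundary of the rectangle of cells with opposite corners $(x,y)$ and $(x+M,y+M')$. The chain has one state in each corner cell and two consecutive states in every other boundary cell. Colors alternate, and the upper right corner is black. The bonds have amplitude $J$ on the horizontal sides and $J'$ on the vertical sides, and we reverse the sign of one bond. We place a separate copy of this loop at every $(x,y)$. This amounts to subdividing the long bonds of a fully dimerized model of the type used in Ref. [5].

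The resulting lattice has

$$
n=2(M+M'-1),\qquad v=J,\qquad b=M'.
$$

A loop cut by one edge leaves an open chain of even length. The $MM'$ loops cut by both edges leave odd chains with black ends. Hence $N=MM'$. Recall that a uniform open chain of $2k$ states has the gap $2J\sin[\pi/(4k+2)]$.

First take $M'=1$. The edge of $Y$ leaves chains of $2M$ states. As $J'\to\infty$, the states on vertical bonds move to energies near $\pm J'$. The remaining levels of the closed loops, and of the loops cut by the edge of $X$, tend to those of even chains with at most $2M-2$ states. For large finite $J'$, a stack of $b$ copies thus has

$$
N=bM,\qquad \Delta=2v\sin\frac{\pi}{4M+2}.\tag{10}
$$

Equation (7) permits at most $2v\sin(\pi/4M)$, so its constant $\pi/2$ cannot be lowered.

Next take $M'=M$ and $J'=J$. The closed loops have the gap $2J\sin[\pi/(8M-4)]$, and the open chains have at most $6M-4$ states. Therefore

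$$
N=\frac{(n+2)^2}{16},\qquad \Delta=2J\sin\frac{\pi}{12M-6}\ge\frac{J}{2M-1}=\frac{2J}{n}.\tag{11}
$$

The number of corner states is quadratic in $n$, although all bonds are equally strong.

These lattices determine the order of the largest index $N_{\max}$ among all models whose inter-cell blocks have norm at most $J$ and whose gap is at least $\Delta_0$:

$$
\frac{nJ}{16\Delta_0}\le N_{\max}\le\frac{\pi nJ}{\Delta_0}\qquad\text{for}\quad \frac{2J}{n}\le\Delta_0\le J .\tag{12}
$$

The upper bound is Eq. (7) with $b\le n$ and $v\le2J$. For the lower bound, take the largest $M$ with $2M-1\le J/\Delta_0$ and stack $\lfloor n/(4M-2)\rfloor\ge n/(8M-4)$ copies of the lattice (11). The index is then at least $nM^2/(8M-4)\ge n(2M+1)/16>nJ/16\Delta_0$.

### B. Edge winding number and superpolynomial corner index

In a nearest-neighbor chain the winding number is at most $n$, however small the gap. Equation (11) might suggest an analogous bound of order $n^2$ for corners. No polynomial bound holds. We prove that there is a constant $c>0$ such that, for every large $n$, some periodic lattice (1) with real couplings has

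$$
\Delta>0\qquad\text{and}\qquad |N|\ge n^{c\log n}.\tag{13}
$$

The mechanism is that a semi-infinite chain responds at its end with a fractional power of a parameter. Products of such responses have exponents with exponentially fine spacing. This lets an edge function change sign far more often than a polynomial of degree $n$.

**Networks.** Let $T$ be the shift $y\to y+1$ on the half line $y\ge1$, and let $z$ represent the shift $x\to x+1$, so that $z=e^{ik}$ for a Bloch wave. Consider operators

$$
\mathcal L(z)=C_0+C_1z+C_2T+C_3T^\dagger ,\tag{14}
$$

where the $C_i$ are real square matrices. Each of them defines a periodic nearest-neighbor lattice. A *network* is an operator (14) that is invertible for all $|z|\le1$, together with two real vectors $\xi$ and $\eta$. Its *size* is the dimension of the matrices. Its *response* is the half-line operator $\xi^{\mathsf T}\mathcal L(z)^{-1}\eta$.

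Constants are responses of size one. The operator $T$ is the upper right entry of the inverse of $\begin{pmatrix}1&-T\\0&1\end{pmatrix}$, so it is a response of size two, and so is $T^\dagger$.

Networks can be composed by a standard linearization [12]. Attach a network to each arc $e$ of a directed acyclic graph. Introduce an unknown $\phi_i$ for each vertex and an unknown $\chi_e$ for each arc $e=(i\to j)$, and impose

$$
\phi_i-\sum_{e\text{ leaving }i}\xi_e^{\mathsf T}\chi_e=\delta_{i,\rm sink}\,\phi_{\rm in},\qquad \mathcal L_e\chi_e-\eta_e\phi_j=0 .
$$

This system has the form (14) and is block triangular with invertible diagonal blocks. Its response, read at the source vertex, is the sum over source-to-sink paths of the products of the arc responses. Its size is the number of vertices plus the sum of the arc sizes. In particular, sums and products of responses are responses. The projector $P=1-TT^\dagger$ on the row $y=1$ is one of them.

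**Fractional powers.** Put $u=1+\epsilon-z$ with $\epsilon>0$, and $D=1-T$. For every integer $p\ge1$, the operator

$$
G_p=\big[u+(D^\dagger)^pD^p\big]^{-1}
$$

is a response of size $2p$. It is obtained by solving $\phi_i=D\phi_{i-1}$ for $1\le i\le p$, $\phi_i=D^\dagger\phi_{i-1}$ for $p<i<2p$, and $u\phi_0+D^\dagger\phi_{2p-1}=\phi_{\rm in}$. This system is invertible because $\mathrm{Re}\,u\ge\epsilon$. It follows that

$$
P(1-G_p)P=g_p(u)P
$$

is a response of size $O(p)$, where the scalar function $g_p$ is analytic for $\mathrm{Re}\,u>0$.

The operator $(D^\dagger)^pD^p$ is the Toeplitz matrix with symbol $|2\sin(q/2)|^{2p}$. Szegő's formula [13] states that, for a continuous positive symbol, the first diagonal entry of the inverse Toeplitz matrix is the reciprocal of the geometric mean of the symbol. Since $\ln|2\sin(q/2)|$ has zero mean, for $u>0$ we obtain

$$
g_p=1-e^{-I_p},\qquad I_p=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\ln\!\Big(1+\frac{u}{|2\sin(q/2)|^{2p}}\Big).
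$$

For $u\le1$, the integrand is at least $\ln2$ on $|q|\le u^{1/2p}$. Conversely, using $|2\sin(q/2)|\ge2|q|/\pi$ and extending the integral to the real line bounds $I_p$ by a constant times $u^{1/2p}$. Thus

$$
g_p(u)\asymp u^{1/2p}\qquad(0<u\le1),\tag{15}
$$

where $\asymp$ means that the ratio lies between two positive constants independent of $u$.

**The edge function.** Give each arc of an acyclic graph a weight $W_e(u)$ that is a real constant times a product of functions $g_p$, and let

$$
F(u)=\sum_{\text{paths }\Gamma}\ \prod_{e\in\Gamma}W_e(u).\tag{16}
$$

By the composition rule, $1-P+FP$ is the response of a network $(\mathcal L,\xi,\eta)$. We define the lattice by

$$
h=\begin{pmatrix}\mathcal L&\eta\\ \xi^{\mathsf T}&0\end{pmatrix}.\tag{17}
$$

Suppose that $F$ has no zero on the circle $|z|=1$. On the half plane $Y$, eliminating the invertible block $\mathcal L$ leaves $-(1-P+FP)$. Hence $h_Y$ is invertible.

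The same elimination shows that $h_Y(z)$ is a Fredholm operator for every $|z|\le1$. A block Toeplitz operator with continuous symbol is Fredholm only if its symbol is invertible [13]. The bulk Bloch matrix is therefore invertible for all $|z|\le1$ and all real momenta along $y$. So $h^{-1}$ exists and contains only nonnegative powers of $z$. It maps $X$ into itself, and its restriction inverts $h_X$. Thus $\Delta>0$.

On the quadrant, $\mathcal L$ remains invertible because $\mathcal L(z)^{-1}$ is analytic in a neighborhood of the closed disc. Eliminating it leaves, up to a sign, the identity on the rows $y>1$ and the Toeplitz operator with symbol $F$ on the row $y=1$. The index of the latter is minus the winding number of its symbol [13], so

$$
N=-\frac{1}{2\pi i}\oint_{|z|=1}d\ln F=-\#\{\text{zeros of }F\text{ in }|z|<1\},\tag{18}
$$

with zeros counted by multiplicity. At zero energy the edge thus acts as a two-band chain with off-diagonal element $F$. The Zak phase of such a chain is $\pi N$ modulo $2\pi$. It records only the parity of $N$, whereas Eq. (18) gives the full count.

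**An edge function with many zeros.** We use a theorem on parametric shortest paths due to Carstensen and to Mulmuley and Shah [14], in the form proved in Ref. [15], Theorem 1. There are directed acyclic graphs with $s$ vertices and arc costs $a_e+d_e\lambda$, whose coefficients have $O(\log^3s)$ bits, such that the least cost of a source-to-sink path is a piecewise linear function of $\lambda$ with

$$
K=s^{\Omega(\log s)}
$$

pieces. Clearing denominators if necessary, we take the $d_e$ to be integers with $|d_e|<2^\beta$, where $\beta$ is polynomial in $s$. We turn the pieces into zeros by making one path dominant at a time, an idea related to the link between Newton polygons and real roots [16].

Let $p_1,\dots,p_\beta$ be the first $\beta$ primes and $Z\ge2^\beta$ their product. By the Chinese remainder theorem there are integers $0\le\mu_{el}<p_l$ with

$$
\frac{d_e}{Z}\equiv\sum_{l=1}^{\beta}\frac{\mu_{el}}{p_l}\pmod 1 .
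$$

Number the vertices so that $i<j$ for every arc $e=(i\to j)$, and set

$$
\alpha_e=\frac{d_e}{Z}+(\beta+1)(j-i),\qquad \mu_{e0}=\alpha_e-\sum_{l=1}^{\beta}\frac{\mu_{el}}{p_l}.
$$

Then $\mu_{e0}$ is a positive integer of order at most $\beta s$. With signs $\sigma_e=\pm1$ and a large parameter $\Lambda$, we choose

$$
W_e=\sigma_e\,e^{-\Lambda a_e}\,g_1^{\mu_{e0}}\prod_{l=1}^{\beta}g_{p_l}^{\mu_{el}} .\tag{19}
$$

Equation (15) gives $\sigma_eW_e\asymp e^{-\Lambda a_e}u^{\alpha_e/2}$, with constants independent of $\Lambda$. Each arc needs a network of size $O(\beta s+\sum_lp_l^2)$, and $p_\beta=O(\beta\log\beta)$. The lattice (17) therefore has $n\le s^{C}$ for an absolute constant $C$.

Pick points $\lambda_1<\dots<\lambda_K$, one in the interior of each linear piece. A shift of $\lambda$, which changes only the $a_e$, makes them all positive. All cheapest paths at $\lambda_r$ have the slope of the corresponding piece, and different pieces have different slopes. After a small generic change of the $a_e$, the cheapest path $\Gamma_r$ at $\lambda_r$ is unique, and the paths $\Gamma_1,\dots,\Gamma_K$ are distinct.

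Now evaluate $F$ at $u_r=e^{-2\Lambda Z\lambda_r}$. The terms $(\beta+1)(j-i)$ have the same sum along every path, so they contribute a common positive factor. Apart from this factor, the term of a path $\Gamma$ in Eq. (16) has modulus

$$
\asymp\exp\Big[-\Lambda\sum_{e\in\Gamma}(a_e+d_e\lambda_r)\Big].
$$

There are finitely many paths, so for large $\Lambda$ the cheapest one dominates at every $u_r$:

$$
\operatorname{sgn}F(u_r)=\prod_{e\in\Gamma_r}\sigma_e .\tag{20}
$$

If the $\sigma_e$ are independent and uniformly random, two distinct paths have opposite signs with probability $1/2$. Some choice of signs thus gives at least $(K-1)/2$ sign changes in the sequence (20). For this choice, $F$ has at least $(K-1)/2$ zeros in the interval $u_K<u<u_1$.

For $0<\epsilon<u_K$, all these zeros lie in the disc $|z|<1$. The function $F$ has countably many zeros in $\mathrm{Re}\,u>0$, and each lies on the circle $|z|=1$ for at most two values of $\epsilon$. We choose $\epsilon$ to avoid these values. Equation (18) then gives $|N|\ge(K-1)/2$. Taking $s=\lfloor n^{1/C}\rfloor$ proves Eq. (13).

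#### Robustness of the corner states

Taking $\ell$ large in Eq. (9) shows that $h_Q$ remains Fredholm under any perturbation of norm $\delta<\Delta$. Scaling the perturbation continuously to zero shows that the index is unchanged. At least $|N|$ states therefore stay exactly at zero energy under every chiral perturbation weaker than $\Delta$. This includes disorder and couplings between different loops, so the isolated loops of Sec. II are only a convenient starting point.

The self-coupling $J_1$ of Ref. [2] does not cancel on the straight sides of a loop. It shifts the two orbitals in opposite directions and must be offset, for example by a slight ellipticity of the traps. Suppose that the residual perturbation, chiral or not, has norm $\delta<\Delta/2$. The perturbed Hamiltonian then has norm at most $\delta$ on the original zero modes. By Eq. (9), its essential spectrum stays at least $\Delta-\delta$ away from zero. At least $|N|$ bound states thus remain in the interval $[-\delta,\delta]$.

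## IV. Conclusions

We have shown that nearest-neighbor tunneling between OAM states can protect $2M$ zero modes per corner for any $M$, with a gap of the optimal order $|t_2|/M$. For general chiral lattices we obtained the sharp inequality (7) and the matching bounds (12). Without a constraint on the gap, the corner index can exceed every polynomial in the number of orbitals. As in Refs. [2,5], the index refers to a specified termination of the lattice.

The first new ring lattice, $M=2$, needs 24 rings per nest and has four zero modes per corner. For the ratio $t_2/t_1=-0.16$ quoted in Ref. [2], Eq. (5) guarantees a gap above $0.06|t_2|$. Each mode has uniform density on alternate rings of one hook, which would identify it in site-resolved images.

The lattices behind Eq. (13) are of theoretical interest only. They use general multi-orbital couplings of very different strengths, and Eq. (7) forces their gaps to be superpolynomially small. We have not found a matching upper bound independent of the gap, and whether the corner index can grow exponentially with $n$ remains open.
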